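\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{pf}{Proof}

\begin{document}
\begin{frontmatter}
\title{Global stability in the fractional logistic map up to the second period doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper we determine the limiting behavior of all trajectories of the Caputo fractional logistic map that start in $(0,1]$, for every order $0<\alpha<1$ and every parameter $\lambda>1$ up to and including the second period doubling. Up to the first bifurcation they converge to the nonzero fixed point. Between the two bifurcations they converge to the period-two cycle, except for a discrete set of initial conditions. The upper end of the interval is explicit and sharp.
\end{abstract}
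\end{frontmatter}

\section{The problem and the main result}

We consider the fractional logistic map \cite{ME13}
\begin{equation}
x_{n+1}=x_0+\frac1{\Gamma(\alpha)}\sum_{k=0}^n\frac{\lambda x_k(1-x_k)-x_k}{(n+1-k)^{1-\alpha}},\qquad 0<\alpha<1,\quad\lambda>1.
\label{map}
\end{equation}
Let $L(z)=\sum_{n\ge1}n^{\alpha-1}z^n$, continued analytically to $\mathbb C\setminus[1,\infty)$, and put $\beta=-1/L(-1)$ and
\begin{equation}
\lambda_1=1+\Gamma(\alpha)\beta,\qquad
\lambda_2=1+\Gamma(\alpha)\sqrt{\beta^2+|\beta+1/L(i)|^2}.
\label{lam}
\end{equation}
At $\alpha=1$ these are the classical values $3$ and $1+\sqrt6$.

\subsection{Earlier results}

The map has the fixed point $x^*=1-1/\lambda$. For $\lambda>\lambda_1$, the equations for asymptotic cycles \cite{ME18,ME21} have the period-two solution
\begin{equation}
x^\pm=\frac{\lambda+\lambda_1-2\pm\sqrt{(\lambda-1)^2-(\lambda_1-1)^2}}{2\lambda}.
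\label{cyc}
\end{equation}
A proof of the stability of $x^*$ for $1<\lambda<1+\Gamma(\alpha)$ was proposed in \cite{MM}. Edelman \cite{Com} showed that this proof fails. He also pointed out that two numerical observations remained unproved: $x^*$ is stable up to $\lambda_1$, and beyond $\lambda_1$ the stability passes to the cycle.

The linear stability of $x^*$ was subsequently settled in \cite{ME23}, and equations for the higher bifurcation points were derived in \cite{EHS}. The closest work on the cycle is that of Bhalekar and Gade \cite{BG}. They analyzed the linearization at a two-cycle of the related fractional difference map, found the analog of $\lambda_2$, and passed to the nonlinear map heuristically (see their Section 5; for a review see \cite{Rev}). These results are local and linear. They do not show that a given trajectory approaches the cycle, and they do not exclude other cycles or chaos at the same parameter.

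\subsection{The main result}

\begin{theorem}\label{Th}
Let $0<\alpha<1$.

(a) If $1<\lambda\le\lambda_1$, then $x_n\to x^*$ for every $x_0\in(0,1]$.

(b) If $\lambda_1<\lambda\le\lambda_2$, there is a set $\mathcal S\subset(0,1]$, with finitely many points in each interval $[\varepsilon,1]$, $\varepsilon>0$, with the following property. For $x_0\in(0,1]\setminus\mathcal S$, the sequences $x_{2n}$ and $x_{2n+1}$ converge, one to $x^+$ and the other to $x^-$. For $x_0\in\mathcal S$, $x_n\to x^*$.

(c) If $\lambda>\lambda_2$, the cycle Eq.~(\ref{cyc}) is linearly unstable, and the equations for asymptotic cycles have a real solution of minimal period four.
\end{theorem}

The main assertion is (b). It includes $\lambda=\lambda_2$, where linearization is inconclusive. We use three standard tools: deconvolution of completely monotone kernels \cite{LL,LP}, limit equations \cite{GLS}, and the Lyapunov--Perron method. The separation of even and odd times is also used in \cite{ME18,BG}. All decimal constants below come from evaluating the displayed elementary expressions.

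\section{Proof of the theorem}

Until Section~\ref{sharp} we assume $1<\lambda\le\lambda_2$. A series in $z$ acts on sequences by $(zv)_n=v_{n-1}$.

\subsection{The kernel}

We use Theorem 1 of \cite{LP}. For a real sequence with generating function $C$, the following are equivalent: the sequence consists of the moments of a positive measure on $[0,1]$; $C$ is a Pick function, analytic and nonnegative on $(-\infty,1)$; $zC$ is a Pick function analytic on $(-\infty,1)$.

The coefficients of $L(z)/z$ are such moments, so $1-z/L(z)$ is a Pick function. Therefore $1/L=1/z-\sum_{j\ge0}p_jz^j$, where $(p_j)$ is a moment sequence. Here $p_0=2^{\alpha-1}$, and $\sum p_j=1$ because $L(1^-)=\infty$. For $j\ge1$ write $p_j=\int t^{j-1}(1+t)\,d\mu$ and $q_j=\int t^{j-1}d\mu$. Put $\epsilon=q_1$, $q=\sum q_j$ and $F(z)=1-\sum q_jz^j$. Since $\beta+1/L$ vanishes at $z=-1$,
\begin{equation}
\Lambda(z):=\beta+\frac1{L(z)}=\frac1z+1-\epsilon-\sum_{j\ge1}p_jz^j=\frac{1+z}{z}F(z).
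\label{Lam}
\end{equation}
Thus $\beta=1+p_0-\epsilon=2(1-q)$. The same theorem shows that $R=1/F$ has coefficients $R_j=\int t^jd\mu_R$, with $R_0=1$ and $R_1=\epsilon$. Define $m$ and $\nu$ by $R(1)=1+m=2/\beta$ and $|F(i)|^2=1+\nu$.

\begin{lemma}\label{Lc}
For $0<\alpha<1$ we have $\beta\ge1.4426$, $q\le0.2787$, $m\le0.3863$, $\epsilon\le0.065$, $0\le\nu\le\min(0.053,\epsilon+\epsilon^2)$, and $2q/\Gamma(\alpha)\le0.21$.
\end{lemma}
\begin{pf}
The number $1/\beta$ is the mean of the increasing function $1/(1+e^{-t})$ under the gamma distribution of shape $1-\alpha$. It is therefore at most $\ln2$, the mean for shape $1$. This gives the first three bounds.

Let $x=2^{\alpha-1}\in(1/2,1)$ and $y=x^{\log_23-1}$. Then $p_1=xy-x^2$ and $p_2=x^2-2x^2y+x^3$. The tangent at $x=0.58$ gives $y\le0.302+0.7334x$. Hence $\epsilon\le p_1\le0.302x-0.2666x^2\le0.086$, and $\epsilon\le0.065$ for $x\ge0.85$. For $x\le0.85$, the inequality $1/(1+t)\le1-t/2$ gives
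\[
\epsilon\le p_1-p_2/2\le0.302x-0.4646x^2+0.2334x^3\le0.065 .
\]
Next, $\nu=2\int t(1+t^2)^{-1}d\mu+|1-F(i)|^2$. We have $|1-F(i)|\le\epsilon$ and $t/(1+t^2)\le\min(1/2,\,0.28(1+t))$, which bounds $\nu$.

Finally, the tangent at $\alpha=0.6$ gives $2q=1-p_0+\epsilon\le0.098+0.526(1-\alpha)$, while $1/\Gamma(\alpha)\le1.13\alpha$. The product is at most $0.21$. \qed
\end{pf}

\subsection{Bounds for trajectories}

Put $c=(\lambda-1)/\Gamma(\alpha)$ and $\xi_n=\lambda x_n/\Gamma(\alpha)$, with $\xi_n=\xi_0$ for $n<0$. Applying $1/L$ to Eq.~(\ref{map}) gives, for $n\ge0$,
\begin{equation}
\xi_{n+1}=\xi_n(p_0+c-\xi_n)+\sum_{j\ge1}p_j\xi_{n-j}.
\label{xi}
\end{equation}
Let
\[
w=\frac{c-\beta}2,\quad v_n=\xi_n-\beta-w,\quad r^2=w^2+\beta w,\quad a_*=w^2+2w,
\]
where $r^2$ denotes a negative number if $w<0$. Put $s_n=v_{n+1}+v_n$ and $d_n=v_{n+1}-v_n$. Then Eq.~(\ref{xi}) is $\Lambda v=r^2-v^2$, that is,
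\begin{equation}
v_{n+1}=a_n-v_n-v_n^2,\qquad a_n=r^2+\sum_{j\ge1}q_js_{n-j}.
\label{v}
\end{equation}
The point $x^*$ becomes $w$, and the cycle becomes $v_n=\pm(-1)^nr$. The condition $\lambda\le\lambda_1$ means $w\le0$, and $\lambda\le\lambda_2$ means $4r^2\le2+2\nu$. Thus $-\beta/2<w\le0.302$ and $r^2\le0.5265$.

\begin{lemma}\label{Lp}
For $x_0$ in a compact subset of $(0,1]$, the numbers $\xi_n$ stay in a fixed compact subset of $(0,\infty)$.
\end{lemma}
\begin{pf}
We have $v_0\le w+1/\Gamma(\alpha)$ and $(1+m)r^2=2w+(1+m)w^2$. By induction,
\[
s_n\le S:=2w+\max\{2/\Gamma(\alpha),(1+m)w^2\}\le2w+2 .
\]
Since $mw^2\le q(1-q)<0.21$, Lemma~\ref{Lc} gives $a_n\le a_*+0.21$. So $v_n\le a_*+0.46$ for $n\ge1$.

For the lower bound, $\xi_1\ge\xi_0(1-1/\Gamma(\alpha))>0$. Let $n\ge1$, and suppose that $\xi_j\ge\xi_-$ for $j\le n$, where $\xi_->0$ is a small constant. If $w\le0$ or $v_n\le0$, then $p_0+c-\xi_n=p_0+w-v_n\ge0.04$. By concavity, the first term of Eq.~(\ref{xi}) is then at least $p_0\xi_-$, so $\xi_{n+1}\ge\xi_-$.

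Let $w>0$ and $v_n>0$. As $q_j$ decreases, $a_n-a_{n-1}\ge\epsilon(s_{n-1}-S)$. Substituting $a_{n-1}=s_{n-1}+v_{n-1}^2$ and minimizing over $v_{n-1}$, we obtain
\[
-v_{n+1}\le(1+\epsilon)^2/4+\epsilon(S-v_n)+v_n^2\le0.384+(a_*+0.46)^2 .
\]
Hence $\xi_{n+1}\ge1.0586+w-(w^2+2w+0.46)^2$. This concave function exceeds $0.02$ at both ends of $[0,0.302]$. \qed
\end{pf}

\subsection{Complete solutions}

A \emph{complete solution} is a bounded sequence that satisfies Eq.~(\ref{v}) for all $n\in\mathbb Z$ and has $\inf\xi_n>0$. By Lemma~\ref{Lp}, pointwise limits of trajectories shifted by times tending to infinity are complete solutions. For a solution of period at most two, $s_n$ is constant, so $v_n^2$ is constant. Such a complete solution is therefore $w$ or the cycle.

\begin{proposition}\label{P}
If $w\le0$, the only complete solution is $v\equiv w$. If $w>0$, a complete solution is $w$, or the cycle, or tends to $w$ as $n\to-\infty$ and to the cycle as $n\to+\infty$.
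\end{proposition}

The proof occupies this subsection and the next three. A complete solution satisfies $s=R(r^2-v^2)$, so
\begin{gather}
a_n=(1+m)r^2-\sum_{j\ge1}R_jv_{n-j}^2,\label{a}\\
d_{n+1}=-(1+s_n)d_n-\sum_{j\ge1}R_js_{n-j}d_{n-j}.\label{d}
\end{gather}
Since $R_j$ decreases, Eqs.~(\ref{v}) and (\ref{a}) give
\begin{equation}
-\epsilon v_n^2\le a_{n+1}-a_n=v_{n+2}-v_n-v_n^2+v_{n+1}^2\le\epsilon(\sup v^2-v_n^2).
\label{two}
\end{equation}
In particular $a_n\ge v_n+v_{n-1}+(1-\epsilon)v_{n-1}^2\ge v_n-\omega$, where $\omega=0.2674$. Hence
\begin{equation}
v_{n+1}\ge-\omega-v_n^2.
\label{om}
\end{equation}
With $l=\inf v$, Eq.~(\ref{Lam}) also gives
\begin{equation}
v_{n+1}\ge r^2-(1-\epsilon)v_n-v_n^2+(2q-\epsilon)l .
\label{low}
\end{equation}
At $v_n=l$ the right side is $l+(w-l)\inf\xi$, which exceeds $l$ if $l<w$.

We will use the following estimate. If $k_j\ge0$ is nonincreasing and summable, and the sums of $h_n$ over intervals are bounded, then
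\begin{equation}
\sum_{n=N_1}^{N_2}\Bigl|\sum_jk_jh_{n-j}\Bigr|\le\sum_jk_j\sum_{n=N_1}^{N_2}|h_n|+C,
\label{abel}
\end{equation}
with $C$ independent of $N_1,N_2$. Indeed, by summation by parts, the terms with $n-j<N_1$ contribute $O(k_{n-N_1+1})$.

\begin{lemma}\label{Ls}
If all $s_n$ lie in a compact subset of $(0,\infty)$, or of $(-\beta,0)$, then $v\equiv w$.
\end{lemma}
\begin{pf}
The numbers $f_n=|1+s_n|-1$ have one sign. Since $(1+m)\beta=2$, we have $\inf(|f_n|-m|s_n|)>0$. Take absolute values in Eq.~(\ref{d}), sum, and apply Eq.~(\ref{abel}) to $s_nd_n=v_{n+1}^2-v_n^2$. This gives $\sum(|f_n|-m|s_n|)|d_n|\le C$, so $d$ is summable. Summing again, now over $\mathbb Z$, gives the same inequality with $C=0$. \qed
\end{pf}

This settles the case $w<0$. There $s_n\le(1+m)r^2<0$ and $v_n\le1/4$. If $v_n\ge-1/2$, then $v_{n+1}\ge-0.52$ by Eq.~(\ref{om}). For $v_n\le-1/2$, the right side of Eq.~(\ref{low}) increases with $v_n$. Therefore $l\ge\min(w,-0.52)>-\beta/2$, and Lemma~\ref{Ls} applies.

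From now on $w\ge0$. Put $u=v-w$, $T=a_*+1/4\le0.9453$ and $V=\omega+T^2$.

\begin{lemma}\label{Lb}
We have $v_n\le T$, and $v_{n+1}\le2w-v_n$ whenever $v_n\ge w$. If $\sup v\le T'$ with $T'\ge0$, then $|v_n|\le\omega+T'^2$. In particular $|v_n|\le V$.
\end{lemma}
\begin{pf}
For $\tau\ge1$ and $j\ge1$ define
\[
\pi_0=\int\frac{\tau-1}{\tau+t}\,d\mu,\qquad \pi_j=\int\frac{(1+t)t^{j-1}}{\tau+t}\,d\mu\le q_j .
\]
By continuity, choose $\tau\in[1,1+2w]$ with $\tau+\pi_0=1+2w$. Then $\tau>1$ if $w>0$. Put $y_n=u_{n+1}+\tau u_n$. The identity
\[
\frac{1+z}{1-tz}=\frac{\tau-1}{\tau+t}+\frac{(1+t)(1+\tau z)}{(\tau+t)(1-tz)}
\]
gives $a_n-a_*=\pi_0u_n+\sum_{j\ge1}\pi_jy_{n-j}$. So Eq.~(\ref{v}) is equivalent to
\begin{equation}
y_n=\sum_{j\ge1}\pi_jy_{n-j}-u_n^2 .
\label{y}
\end{equation}
Since $q<1$, we have $\sup y\le0$, and hence $u_{n+1}\le-\tau u_n-u_n^2$. The two upper bounds follow.

Suppose that $l<-\omega-T'^2$. By Eq.~(\ref{om}), values close to $l$ can only follow values $v_n\in[l,0]$. But the right side of Eq.~(\ref{low}) is concave and exceeds $l$ at both ends of this interval. Thus $l\ge-\omega-T'^2$. Also $T'\le\omega+T'^2$. \qed
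\end{pf}

\subsection{The case $0\le w\le0.095$}

Here $V<0.47$. We bound the total variation of the even and odd subsequences. Write $R(z)=R_-+(1+z)\sum_{j\ge0}\hat R_jz^j$, where $R_-=R(-1)$ and $\hat R_j=\int t^{j+1}(1+t)^{-1}d\mu_R$. Jensen's inequality gives $1/1.065\le R_-\le1$. So
\[
\hat m:=R_-^{-1}\sum\hat R_j=\tfrac12\bigl((1+m)/R_--1\bigr)\le0.2383 .
\]
The sequence $\tilde v=R_-v$ satisfies $\tilde v_{n+1}=f_{\tilde a_n}(\tilde v_n)$, where $f_a(x)=a-x-x^2$ and
\begin{equation}
\tilde a_n=R_-(1+m)r^2-R_-^{-1}\sum_{j\ge0}\hat R_j(\tilde v_{n-j}^2+\tilde v_{n-1-j}^2)\in[-0.106,0.203].
\label{ta}
\end{equation}
Let $H_a=f_a\circ f_a$ and $w_a=\sqrt{1+a}-1$. Then
\[
H_a(x)-x=(a-x^2)(x-w_a)(x+2+w_a).
\]
The relevant fixed points $p$ of $H_a$ are $w_a$ and, for $a>0$, $\pm\sqrt a$. They satisfy $|p|,|f_a(p)|\le0.451$, and
\[
H_a(x)-p=(1+x+p)(1+f_a(x)+f_a(p))(x-p).
\]
For $a=\tilde a_n$ and $x=\tilde v_n$, the first two factors are positive. Hence $v':=H_{\tilde a_n}(\tilde v_n)$ lies between $\tilde v_n$ and the nearest fixed point in the direction of motion. In particular $|v'|\le0.47$.

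Put $\Psi(x)=x|x|$ and
\[
W(\psi,a)=\begin{cases}2\max(|\psi|,a)-a-|\psi-\Psi(w_a)|,&a\ge0,\\ |\psi-\Psi(w_a)|,&a\le0.\end{cases}
\]
Away from the fixed points, the slope of $W$ at $\psi=\Psi(x)$ is the sign of $x-H_a(x)$. Also $|\partial_aW|\le1+|w_a|/(1+w_a)\le1.09$. With $\psi_n=\Psi(\tilde v_n)$ and $W_n=W(\psi_n,\tilde a_n)$, it follows that
\[
|\Psi(v')-\psi_n|=W_n-W(\Psi(v'),\tilde a_n).
\]
Since $\tilde v_{n+2}=v'+\Delta\tilde a_n$, where $\Delta\tilde a_n=\tilde a_{n+1}-\tilde a_n$, we have $|\psi_{n+2}-\Psi(v')|\le0.94|\Delta\tilde a_n|$. Therefore
\begin{equation}
|\psi_{n+2}-\psi_n|\le W_n-W_{n+2}+2.97|\Delta\tilde a_n|+1.09|\Delta\tilde a_{n+1}| .
\label{tv}
\end{equation}
By Eqs.~(\ref{ta}) and (\ref{abel}), $\sum|\Delta\tilde a_n|\le\hat m\sum|\psi_{n+2}-\psi_n|+C$ on every interval. As $4.06\,\hat m<0.97$, the series $\sum|\psi_{n+2}-\psi_n|$ converges. So $v$ tends to $w$ or to the cycle in each direction of time. Summing Eq.~(\ref{tv}) over $\mathbb Z$ gives
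\[
0.03\sum_n|\psi_{n+2}-\psi_n|\le\lim_{n\to-\infty}(W_n+W_{n+1})-\lim_{n\to+\infty}(W_n+W_{n+1}).
\]
The sum $W_n+W_{n+1}$ equals $0$ on the cycle and $2\tilde a\ge0$ at the fixed point. Thus $v$ has period at most two, or goes from $w$ to the cycle. This proves Proposition~\ref{P} in this case.

\subsection{Locking of the phase for $w>0.095$}

We use two sets of constants:
\[
(\theta,a_-)=(0.32,\,0.115)\ \text{ if } w\le0.155,\qquad(\theta,a_-)=(0.43,\,0.2)\ \text{ if } w>0.155.
\]
By Eq.~(\ref{a}), $a_n\ge2w+1.3863w^2-0.3863V^2$. This function of $w$ is concave on $[0.095,0.302]$. At $w=0.095$, $0.155$, $0.302$ it exceeds $0.117$, $0.2002$, $0.209$, respectively. Hence $a_n\ge a_-$.

\begin{lemma}\label{Lt}
If $v_n\ge\theta$, then $v_{n+2}\ge\theta$. If $\sup v\le\theta$, then $v\equiv w$.
\end{lemma}
\begin{pf}
Let $t=v_n\in[\theta,T]$. By Eq.~(\ref{two}), $v_{n+2}\ge t+0.935t^2-v_{n+1}^2$. If $v_{n+1}\ge0$, then $v_{n+1}\le2w-t\le t-0.25$, so $v_{n+2}\ge t$. Otherwise Eqs.~(\ref{v}) and (\ref{om}) give
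\[
v_{n+2}\ge t+0.935t^2-\bigl(t^2+\min(t-a_-,\omega)\bigr)^2 .
\]
The right side is concave on $[\theta,a_-+\omega]$ and on $[a_-+\omega,0.9453]$. Its values at the three endpoints exceed $0.321$, $0.348$, $0.432$ for the first set of constants, and $0.4307$, $0.435$, $0.432$ for the second. So $v_{n+2}\ge\theta$.

If $\sup v\le\theta$, then $|v_n|\le\omega+\theta^2<r$. Indeed, $r\ge0.382$ in the first case and $r\ge0.497$ in the second. Thus $s=R(r^2-v^2)$ is bounded below by a positive constant, and Lemma~\ref{Ls} applies. \qed
\end{pf}

Call a complete solution \emph{locked} if $v_n\ge\theta$ for all $n$ of one parity. We show next that a locked solution is the cycle. This will finish the proof of Proposition~\ref{P}, as follows. A nonconstant solution reaches $\theta$. All its limits at $+\infty$ are then locked with the same parity, so it converges to the cycle. If it reaches $\theta$ at arbitrarily early times, it is itself locked. Otherwise all its limits at $-\infty$ equal $w$ by Lemma~\ref{Lt}.

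\subsection{Locked solutions}

Let $v_{2k+1}\ge\theta$ for all $k$. Put
\begin{gather*}
e_k=v_{2k}+r,\qquad o_k=v_{2k+1}-r,\\
E=\sup|e_k|,\qquad O=\sup|o_k|,\qquad Q=\max(0,-\inf e_k).
\end{gather*}
We suppose that $E>0$ and derive a contradiction. Whenever we take an extremum to be attained, we pass to a limit of even shifts, which obeys the same bounds.

\paragraph{Preliminary bounds}
Since $T-r=(r-1/2)^2+2qw$, we have $-0.296\le o_k\le0.22$. Next, $b=v_{2k}$ lies in $[-V,2w-\theta]$, so $b<0.28$. By Eq.~(\ref{two}),
\[
v_{2k+2}\le b+0.935b^2+0.065V^2-\theta^2 .
\]
The right side is less than $b$ for $|b|\le0.28$. By convexity it is at most $0.002$ for $b\in[-V,0]$. Consequently,
\begin{equation}
e_{k+1}=\sup e\quad\Longrightarrow\quad e_k<r-0.28,\quad e_{k+1}\le r+0.002 .
\label{pred}
\end{equation}
Together with $Q\le V-r$, this gives $E\le0.73$. If $r\le0.6$, then $w\le0.217$ and $Q\le0.202$. This follows by evaluating the convex function $V-\sqrt{w^2+1.4426w}$ at $w=0.095$ and $w=0.217$.

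\paragraph{The two-step equations}
Let $\zeta=z^2$, the shift in $k$. Below, $M$ denotes a convolution with nonnegative weights of sum one, which may differ between occurrences. Split $\Lambda=\Lambda_0(\zeta)+z^{-1}\Lambda_1(\zeta)$, so that $\Lambda_0=1-\epsilon-(q-\epsilon)M$ and $\Lambda_1=1-qM$. Eq.~(\ref{v}) becomes
\begin{equation}
\Lambda_1o+(\Lambda_0-2r)e=-e^2,\qquad \zeta^{-1}\Lambda_1e+(\Lambda_0+2r)o=-o^2 .
\label{eo}
\end{equation}
Put
\[
\kappa=1-\epsilon+2r,\qquad\gamma=2+2\nu-4r^2\in[0,1.53],\qquad\chi=1-\gamma .
\]
Lemma~\ref{Lc} gives $\kappa\le1+\sqrt2$ and $K:=q-\epsilon+\nu\kappa\le0.358$. The second equation in Eq.~(\ref{eo}) reads
\begin{equation}
(\kappa+o_k)o_k=-e_{k+1}+q(Me)_k+(q-\epsilon)(Mo)_k .
\label{top}
\end{equation}
Hence $(1+r+\theta-q)O\le(1+q)E$. In particular $O\le0.9E$.

The identity
\[
\frac1{(1-tz)(1+t'z)}+\frac1{(1-t'z)(1+tz)}=\frac2{t+t'}\Bigl(\frac t{1-t^2\zeta}+\frac{t'}{1-t'^2\zeta}\Bigr)
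\]
shows that $F(z)F(-z)=1-\int\zeta(1-t\zeta)^{-1}d\tilde\mu$ for a positive measure $\tilde\mu$. Its value at $\zeta=-1$ is $1+\nu$. So
\[
F(z)F(-z)=1+\nu-(1+\zeta)N(\zeta),\qquad N=\int\frac{d\tilde\mu}{(1+t)(1-t\zeta)} .
\]
The coefficients of $N$ decrease from $\nu$ to zero, so $(1-\zeta)N=\nu-\nu M$. The operator obtained by elimination in Eq.~(\ref{eo}) is therefore
\begin{equation}
\begin{aligned}
\zeta^{-1}\Lambda_1^2-\Lambda_0^2+4r^2&=(\zeta^{-1}-1)F(z)F(-z)+4r^2\\
&=(\zeta^{-1}+1)(1+\nu M)-\gamma .
\end{aligned}
\label{det}
\end{equation}
With $\sigma_k=e_{k+1}+e_k$ and $\sigma'_k=o_{k+1}+o_k$, we obtain
\begin{align}
(1+\nu M)\sigma&=\gamma e+(\Lambda_0+2r)e^2-\Lambda_1o^2,\label{se}\\
(1+\nu M)\sigma'&=\gamma o+(\Lambda_0-2r)o^2-\zeta^{-1}\Lambda_1e^2.\label{so}
\end{align}
Define $\rho_k$ by
\begin{equation}
e_{k+1}=h(e_k)+\rho_k,\qquad h(e)=-\chi e+\kappa e^2 .
\label{h}
\end{equation}
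Then Eq.~(\ref{se}) becomes
\begin{equation}
\rho=-\nu\gamma Me-KMe^2-\nu M\rho-o^2+qMo^2 .
\label{rho}
\end{equation}
Solving the two resulting inequalities for $\sup\rho$ and $\sup(-\rho)$ gives
\begin{equation}
\begin{aligned}
\rho_k&\le\rho^+:=0.056\gamma E+0.02E^2+0.333O^2,\\
-\rho_k&\le0.056\gamma E+0.36E^2+0.02O^2+o_k^2 .
\end{aligned}
\label{rb}
\end{equation}
In particular $\rho^+\le0.19E$.

Suppose that $E>Q$ and $e_{k+1}=E$. If $e_k\ge0$, then $h(e_k)\le0.71E$ by Eq.~(\ref{pred}), because
\[
-\chi+\kappa(r-0.28)\le0.826+0.44r-2r^2\le0.71 .
\]
This contradicts Eq.~(\ref{h}), so $e_k<0$. In all cases, therefore,
\begin{equation}
E\le\max\bigl\{Q,\ \max(\chi,0)Q+\kappa Q^2+\rho^+\bigr\}.
\label{up}
\end{equation}

\paragraph{The case $r\le0.6$}
Here $-0.53\le\chi\le0.44$ and $\kappa\le2.2$. Since $Q\le0.202$, Eq.~(\ref{up}) gives $E\le1.1Q\le0.223$. By Eqs.~(\ref{h}) and (\ref{rb}),
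\[
Q\le(0.53+0.086+1.19E)E\le0.89E .
\]
So $E\le0.98E$, a contradiction.

\paragraph{The case $r>0.6$: reduction of the amplitude}
Now $\theta=0.43$, $\chi\ge0.334$, $2.135\le\kappa\le2.415$, $O\le0.731E$ and $O^2\le0.534E^2$. From $\kappa\ge0.935+\sqrt{1+\chi}$ we get $\chi/\kappa\le0.426$. Thus $-h\le\chi^2/(4\kappa)\le0.1065\chi$.

Let $e_{k+1}=-Q<0$. If $o_k<-0.22$, Eq.~(\ref{top}) would give $e_{k+1}\ge0.4-0.083-qQ>-Q$. So $|o_k|\le0.22$. Using $O\le0.296$, $E\le0.73$ and $\chi+\gamma=1$ in Eqs.~(\ref{rb}) and (\ref{up}), we find
\[
Q\le Q_1:=0.157+0.36E^2,\qquad E\le Q_1+2.415Q_1^2+0.02E^2+0.03 .
\]
The last expression is convex in $E$. It is below $0.317$ at $E=0.32$ and below $0.69$ at $E=0.73$. Hence $E<0.32$.

Using $O^2\le0.534E^2$ instead, Eq.~(\ref{rb}) gives
\begin{equation}
-0.056\gamma E-0.905E^2\le\rho_k\le0.056\gamma E+0.198E^2 .
\label{rb2}
\end{equation}
So $E\le\max(Q_2,G)$, where
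\[
Q_2=\frac{\chi^2}{4\kappa}+0.056\gamma E+0.905E^2,\qquad G=\chi Q_2+\kappa Q_2^2+0.056\gamma E+0.198E^2 .
\]
Both functions are convex in $E$. At $E=0.32$ we have $Q_2\le0.1992$ and $G\le0.316$. At $E=\chi/(2\kappa)\le0.213$ we have $Q_2\le0.693E$ and $G\le0.976E$. It follows that
\begin{equation}
E<\chi/(2\kappa)\le0.213 .
\label{small}
\end{equation}

\paragraph{The case $r>0.6$: the last step}
Eqs.~(\ref{h}) and (\ref{rb2}) give $|\sigma_k|\le1.056\gamma E+2.613E^2$. In Eq.~(\ref{so}), the sum of the quadratic terms has modulus at most $E^2+(2r-1+q)O^2\le1.39E^2$. So $|\sigma'_k|\le0.772\gamma E+1.468E^2$.

Take differences in Eq.~(\ref{rho}), using $|\Delta e|\le2E$, $|\Delta(e^2)|\le2E|\sigma|$ and $|\Delta(o^2)|\le2O|\sigma'|$. This gives
\[
(1-\nu)\sup|\Delta\rho|\le0.106\gamma E+2.2\gamma E^2+4.62E^3 .
\]
By Eq.~(\ref{small}),
\begin{equation}
\sup|\Delta\rho|\le0.61\gamma E+4.9E^3 .
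\label{dr}
\end{equation}

The function $h$ decreases on $(-\infty,E]$, by Eq.~(\ref{small}). Hence $Q\le-h(E)+0.056\gamma E+0.905E^2<E$, and we may take $e_{k+2}=E$. Put $\varsigma=\gamma E+\kappa E^2+\rho_k$. Then $e_{k+1}\ge h(E)+\rho_k=\varsigma-E$, so
\[
E\le h(\varsigma-E)+\rho_{k+1}=E-(\gamma+\kappa\varsigma)(2E-\varsigma)+\Delta\rho_k .
\]
By Eqs.~(\ref{rb2}) and (\ref{small}), $(\kappa-0.905)E^2\le\varsigma\le0.92E$ and $(\kappa-0.905)E^2\le0.32E$. Since $\varsigma(2E-\varsigma)$ increases on $[0,E]$,
\[
\Delta\rho_k\ge1.08\gamma E+1.68\kappa(\kappa-0.905)E^3 .
\]
If $\gamma\le0.1$, then $\kappa\ge2.31$ and the coefficient of $E^3$ exceeds $5.4$. If $\gamma>0.1$, this coefficient exceeds $4.4$, and $0.47\gamma E>0.5E^3$. Both cases contradict Eq.~(\ref{dr}).

Thus $E=O=0$, and Proposition~\ref{P} is proved.

\subsection{From complete solutions to trajectories}

If every limit of shifts of a trajectory is $w$, the trajectory converges to $w$. This proves (a).

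Let $w>0$, and suppose that some limit is not $w$. By Proposition~\ref{P}, there is one phase of the cycle that the trajectory follows arbitrarily closely for arbitrarily long times. Suppose it does not converge to that phase. Then, for some $\varrho<r$, it leaves the $\varrho$-neighborhood of the cycle after arbitrarily long stays. Shifting the exit times to zero gives a complete solution that is within $\varrho$ of the cycle for $n<0$ and at distance at least $\varrho$ at $n=0$. Proposition~\ref{P} excludes this. So every trajectory converges to $w$ or to the cycle.

Let $\mathcal S$ be the set of $x_0\in(0,1]$ for which $v_n\to w$. Fix $0<\varrho<r$ such that $q+2\varrho/(\tau-1)<1$, with $\tau$ from Lemma~\ref{Lb}. For each compact $J\subset(0,1]$ there is an $n_0$ such that
\[
|u_n|\le\varrho/2\qquad\text{for all } n\ge n_0,\ x_0\in\mathcal S\cap J .
\]
Otherwise, shifting the last violation to time zero and using Lemma~\ref{Lp}, we would get a nonconstant complete solution that does not tend to the cycle. In particular $\mathcal S$ is closed in $(0,1]$.

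Let $\bar x\in\mathcal S$, and let $J$ be a neighborhood of $\bar x$. For $\mathbf y=(y_n)_{n\ge n_0}\in\ell^\infty$, the unique bounded solution of $u_{n+1}+\tau u_n=y_n$ is
\[
u_n=(\mathcal L\mathbf y)_n=\sum_{j\ge0}(-1)^j\tau^{-j-1}y_{n+j},\qquad\|\mathcal L\|\le\frac1{\tau-1}.
\]
Consider Eq.~(\ref{y}) for $n\ge n_0$ with $u=\mathcal L\mathbf y$, where the values $y_n$, $n<n_0$, are taken from the trajectory of $x_0$. Its right side is analytic in $(\mathbf y,x_0)$. On the convex set $\|\mathcal L\mathbf y\|\le\varrho$, it has Lipschitz constant less than one in $\mathbf y$. The trajectory of $\bar x$ supplies a solution in the interior of this set. By the implicit function theorem, for $x_0$ near $\bar x$ there is an analytic solution $\mathbf y(x_0)$, and it is the only solution in the set. Therefore, near $\bar x$,
\[
x_0\in\mathcal S\iff u_{n_0}(x_0)=(\mathcal L\mathbf y(x_0))_{n_0}.
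\]
So $\mathcal S$ is locally the zero set of an analytic function. Its accumulation points form an open and closed subset of $(0,1]$, and either there are none or $\mathcal S=(0,1]$.

In the second case, $x_0\mapsto(u_n)\in\ell^\infty$ would be analytic at $x^*$, so $\partial x_n/\partial x_0$ would be bounded there. By Eq.~(\ref{map}), this derivative has the generating function
\[
\frac1{(1-z)(1+cL(z))}.
\]
It has a pole in $(-1,0)$, because $1+cL(-1)=1-c/\beta<0$. This contradiction proves (b).

\subsection{Sharpness}\label{sharp}

Let $\lambda>\lambda_2$, so that $\gamma<0$. The linearization of Eq.~(\ref{eo}) has the characteristic function
\[
(1-\zeta)F(z)F(-z)+4r^2\zeta .
\]
It equals $1$ at $\zeta=0$ and $\gamma$ at $\zeta=-1$. Hence it has a zero $\zeta_0\in(-1,0)$, which gives a solution growing as $\zeta_0^{-k}$.

The asymptotic cycles are the periodic solutions of $\Lambda v=r^2-v^2$. Substitute $v_n=A+(-1)^nB+Ci^n+\bar C(-i)^n$, and put $\Lambda_*=\Lambda(-i)$. Note that $\mathrm{Re}\,\Lambda_*\ge1-\epsilon>0$. The equation becomes
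\begin{gather*}
(\Lambda_*+2A)C=-2B\bar C,\qquad 2AB+C^2+\bar C^2=0,\\
r^2=\beta A+A^2+B^2+2|C|^2 .
\end{gather*}
For $A>0$, the first two equations are solved by
\[
2B=|\Lambda_*+2A|,\qquad \frac{\bar C}{C}=-\frac{\Lambda_*+2A}{2B},\qquad |C|^2=\frac{2AB^2}{\mathrm{Re}\,\Lambda_*+2A}>0 .
\]
The third equation then defines $r^2$ as a continuous function of $A$. It tends to $|\Lambda_*|^2/4=(1+\nu)/2$ as $A\to0$, and to infinity as $A\to\infty$. So a cycle of minimal period four exists for every $\lambda>\lambda_2$. This proves (c) and Theorem~\ref{Th}.

\section{Conclusion}

The exchange of stability left open in \cite{Com} holds globally and for every order $0<\alpha<1$. On $(0,1]$, the fixed point attracts all trajectories for $1<\lambda\le\lambda_1$. For $\lambda_1<\lambda\le\lambda_2$, the two-cycle attracts all trajectories outside a discrete set of initial conditions. No other attractor is reached from the unit interval before the second period doubling.

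The proof of Proposition~\ref{P} uses only the complete monotonicity of the kernel and the bounds on $q$, $\epsilon$ and $p_1$. The proposition therefore also holds for the fractional difference logistic map with $0.8\le\alpha<1$. For that map $L(z)=z(1-z)^{-\alpha}$, $\epsilon=1+\alpha-2^\alpha$ and $p_1=\alpha(1-\alpha)/2$. With $\Gamma(\alpha)$ replaced by one, Eq.~(\ref{lam}) then reproduces the threshold of \cite{BG}.

We have not determined the rate of convergence to the cycle, or the behavior of trajectories for $\lambda>\lambda_2$.

\begin{thebibliography}{99}
\bibitem{ME13} M. Edelman, Universal fractional map and cascade of bifurcations type attractors, Chaos 23 (2013) 033127.
\bibitem{ME18} M. Edelman, On stability of fixed points and chaos in fractional systems, Chaos 28 (2018) 023112.
\bibitem{ME21} M. Edelman, Cycles in asymptotically stable and chaotic fractional maps, Nonlinear Dyn. 104 (2021) 2829--2841.
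\bibitem{MM} J. Mendiola-Fuentes, D. Melchor-Aguilar, A note on stability of fractional logistic maps, Appl. Math. Lett. 125 (2022) 107787.
\bibitem{Com} M. Edelman, Comments on \emph{A note on stability of fractional logistic maps}, arXiv:2112.10192.
\bibitem{ME23} M. Edelman, Stability of fixed points in generalized fractional maps of the orders $0<\alpha<1$, arXiv:2209.01719.
\bibitem{EHS} M. Edelman, A.B. Helman, R. Smidtaite, Bifurcations and transition to chaos in generalized fractional maps of the orders $0<\alpha<1$, arXiv:2303.02501.
\bibitem{BG} S. Bhalekar, P.M. Gade, Fractional order periodic maps: stability analysis and application to the periodic-2 limit cycles in the nonlinear systems, arXiv:2304.08208.
\bibitem{Rev} M. Edelman, On fractional generalizations of the logistic map and their applications, arXiv:2503.13256.
\bibitem{LL} L. Li, J.-G. Liu, A note on deconvolution with completely monotone sequences and discrete fractional calculus, Quart. Appl. Math. 76 (2018) 189--198.
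\bibitem{LP} J.-G. Liu, R.L. Pego, On generating functions of Hausdorff moment sequences, Trans. Amer. Math. Soc. 368 (2016) 8499--8518; arXiv:1401.8052.
\bibitem{GLS} G. Gripenberg, S.-O. Londen, O. Staffans, Volterra Integral and Functional Equations, Cambridge University Press, 1990.
\end{thebibliography}
\end{document}
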